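\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ws}{\widetilde{s}}

\title{Cycle relations and quiver mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grant and Marsh that each quiver in a
mutation class of type $ADE$ presents the Artin braid group of that type.
We treat a pair of non-adjacent vertices as a cycle of length two, so that the
commutation relations and the cycle relations form a single family. Mutation
matches the members of this family one for one.
\end{abstract}

\tableofcontents

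\section{Introduction}

An Artin braid group of simply laced type is read off from a graph. Each vertex
gives a generator, and two generators satisfy the braid relation or commute
according to whether or not their vertices are joined. The $ADE$ Dynkin
diagrams are the connected graphs whose Coxeter groups are finite.

These diagrams also classify the skew-symmetric cluster algebras of finite
type~\cite{FZ}. There an oriented diagram belongs to a whole class of quivers,
related by mutation, which may contain cycles. Barot and Marsh~\cite{BM} showed
that every quiver in the class presents the Coxeter group, once a relation is
added for each chordless cycle. The main theorem of Grant and Marsh~\cite{GM}
lifts this to the braid group:

\begin{thma}[Theorem~\ref{t:main}]
Suppose that the quiver $Q$ is mutation equivalent to an orientation of an
$ADE$ Dynkin diagram $\Delta$. Then the Artin braid group of $\Delta$ is
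isomorphic to the group $B_Q$ which has a generator $s_i$ for each vertex $i$
of $Q$ and the following relations:
\begin{itemize}
\item[(a)] $s_is_j=s_js_i$ for non-adjacent vertices $i,j$;
\item[(b)] $s_is_js_i=s_js_is_j$ for adjacent vertices $i,j$;
\item[(c)] $w_1=w_2=\cdots=w_m$ for each chordless cycle
$i_1\to\cdots\to i_m\to i_1$, where
$w_r=s_{i_r}s_{i_{r+1}}\cdots s_{i_{r+2m-3}}$ has $2m-2$ letters and the
subscripts of $i$ are read modulo $m$.
\end{itemize}
\end{thma}

Where do the relations (c) come from? Our proof shows that they are the
commutation relations of $\Delta$, carried along by mutation. By a
\emph{circuit} we mean a chordless cycle or a pair of non-adjacent vertices.
Both (a) and (c) can be written as
\[
s_{i_1}\ \text{ commutes with }\
(s_{i_2}\cdots s_{i_{m-1}})\,s_{i_m}\,(s_{i_2}\cdots s_{i_{m-1}})^{-1},
\]
where the circuit $(i_1,\dots,i_m)$ may be read from any of its vertices.
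Mutation at $k$ leaves a circuit alone, deletes $k$ from it, or inserts $k$
into it. If we read the circuit so that the change occurs at the end, then
conjugating one generator by the generator at $k$ turns the old relation into
the new one. This argument does not need $Q$ to be of finite type:

\begin{thmb}[Theorem~\ref{t:iso}]
Suppose that neither $Q$ nor its mutation $\mu_k(Q)$ has a multiple arrow or a
non-oriented chordless cycle. Then $B_Q\cong B_{\mu_k(Q)}$.
\end{thmb}

The isomorphism is the one in~\cite{GM}, which lifts that of~\cite{BM}, and we
deduce Theorem~A from it by the same induction. The simplification is in the
substantial step, which is to show that the map is well defined.
In~\cite[Lemmas 2.6, 2.7 and Proposition 2.9]{GM} this is done by quoting
from~\cite{BM} the possible positions of pairs of vertices and of cycles
relative to $k$, and then rewriting words separately for each nontrivial
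position. We quote no such lists. After one four-line calculation, which does
not involve mutation, the only rewriting consists of two applications of a
single braid relation. The one result we use without proof is
Proposition~\ref{p:fz}, due to Fomin and Zelevinsky.

Several ingredients have appeared before. Theorem~A was found independently by
Qiu~\cite[Proposition 10.3]{Qiu}. The commutator above is, up to inverting the
generators, that of Haley, Hemminger, Landesman and Peck~\cite{HHLP}, whose
proof of mutation invariance also rests on the lists of~\cite{BM} and covers
the non-simply-laced types as well. For $4$-cycles, such commutators are
converted into positive relations in~\cite[Lemma 5.3]{BNR}. Baader and
L\"onne~\cite{BL} trade cycle relations for commutation relations with a
conjugated generator, in groups attached to positive braids. The independence
of the starting vertex is in~\cite[Lemma 2.4]{GM}, and the shortest path
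argument in Lemma~\ref{l:circuits} is a variant of~\cite[Lemma 2.4]{BM}. Our
contribution is to put (a) and (c) into one family and to match its members
under mutation.

\section{Presentations by circuits}

\subsection{Quivers}

Our quivers are finite and have no loops or oriented $2$-cycles. To form the
\emph{mutation} $\mu_k(Q)$, add an arrow $i\to j$ for each path $i\to k\to j$,
reverse the arrows at $k$, and cancel oriented $2$-cycles. We have
$\mu_k\mu_k(Q)=Q$.

A cycle of length at least three in the underlying graph of $Q$ is
\emph{chordless} if no further edge joins two of its vertices. We call $Q$
\emph{cyclically oriented} if it has no multiple arrows and each chordless
cycle is oriented.

\begin{prop}[{\cite[Theorems 1.4, 1.8 and Proposition 9.7]{FZ}}]\label{p:fz}
Every quiver which is mutation equivalent to an orientation of an $ADE$ Dynkin
diagram is cyclically oriented.
\end{prop}

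\subsection{Groups from circuits}

Let $Q$ be cyclically oriented, and define $B_Q$ by the relations (a), (b) and
(c) of Theorem~A. In any group we write $x*y=xyx^{-1}$, and we bracket
iterated products from the right:
\[
x_1*x_2*\cdots*x_r=x_1*(x_2*(\cdots*x_r)).
\]
If $xyx=yxy$, then
\begin{equation}\label{e:braid}
x*y=y^{-1}*x\qquad\text{and}\qquad (x*y)*x=y.
\end{equation}

\begin{defn}
A \emph{circuit} of $Q$ is a sequence $(i_1,\dots,i_m)$ of distinct vertices,
taken up to rotation, such that either $m=2$ and $i_1,i_2$ are non-adjacent,
or $m\geq3$ and $i_1\to\cdots\to i_m\to i_1$ is a chordless cycle. Its
\emph{relation}, read from $i_1$, is
\[
R(i_1,\dots,i_m):\qquad
s_{i_1}\ \text{ commutes with }\ s_{i_2}*\cdots*s_{i_m}.
\]
\end{defn}

For $m=2$ this is relation (a). For $m\geq3$ it is relation (c):

\begin{lem}\label{l:commutator}
Assume (a) and (b). Then the relations (c) for a chordless cycle are equivalent
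to the single relation $R(i_1,\dots,i_m)$, whichever of its vertices is taken
as $i_1$.
\end{lem}

\begin{proof}
Write $x_r=s_{i_r}$ and $R_r=R(i_r,\dots,i_{r+m-1})$, with $r$ taken
modulo~$m$. Put
\[
p=x_1\cdots x_{m-2},\qquad q=x_2\cdots x_{m-1},\qquad d=x_1\cdots x_{m-1}.
\]
The vertices $i_1,\dots,i_{m-1}$ span a path, so (a) and (b) give
$dx_r=x_{r+1}d$ for $1\leq r\leq m-2$. Hence $dp=qd$, and we may set
$u=dp^{-1}=q^{-1}d$. These two expressions say that
$u=x_1*\cdots*x_{m-1}$ and that $u=q^{-1}x_1q$. Since $w_1=dx_mp$ and
$w_2=qx_md$, we get
\[
w_1=w_2\iff ux_m=x_mu\iff x_1\text{ commutes with }qx_mq^{-1}.
\]
The second statement is $R_0$ and the third is $R_1$. By rotating the labels
we see that $w_r=w_{r+1}$, $R_{r-1}$ and $R_r$ are equivalent for every $r$,
and the lemma follows.
\end{proof}

Thus $B_Q$ is presented by one braid relation for each arrow and one relation
for each circuit, and we may read each circuit from any vertex we like.

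\subsection{Mutation of circuits}

Fix a vertex $k$, and suppose that $Q$ and $Q'=\mu_k(Q)$ are both cyclically
oriented. Call a set of vertices \emph{split} if it contains vertices $i$ and
$j$ with $i\to k\to j$ in $Q$. It need not contain $k$.

Apart from reversing the arrows at $k$, mutation only affects such pairs
$i,j$. Triangles in $Q$ are oriented, so $Q$ has no arrow $i\to j$. Therefore
mutation cancels the arrow $j\to i$ if there is one, and creates an arrow
$i\to j$ if there is not.

\begin{lem}\label{l:circuits}
A circuit of $Q$ which is not split is a circuit of $Q'$. A split circuit $C$
contains exactly two neighbours of $k$, say $i\to k\to j$, and:
\begin{itemize}
\item[(i)] if $k\in C$, then $C=(j,\dots,i,k)$, and $(j,\dots,i)$ is a circuit
of $Q'$;
\item[(ii)] if $k\notin C$, then $C=(\dots,j,i)$, and $(\dots,j,k,i)$ is a
circuit of $Q'$.
\end{itemize}
\end{lem}

\begin{proof}
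Every chordless cycle through $k$ is split. So a circuit which is not split
has no arrow at $k$, and mutation does not change it.

Let $C$ be split. If $k\in C$, then $C$ is a chordless cycle, and the
neighbours of $k$ in $C$ are its predecessor $i$ and its successor $j$.
Mutation closes the path from $j$ to $i$ into a chordless cycle by an arrow
$i\to j$, unless that path is the single arrow $j\to i$, which it cancels.
This proves (i).
\[
\vcenter{\xymatrix@R=14pt@C=12pt{
 & k\ar[dr] & \\
i\ar[ur] && j\ar@/^1pc/@{-->}[ll]}}
\qquad\stackrel{\mu_k}{\longmapsto}\qquad
\vcenter{\xymatrix@R=14pt@C=12pt{
 & k\ar[dl] & \\
i\ar[rr] && j\ar[ul]\ar@/^1pc/@{-->}[ll]}}
\]

Now let $k\notin C$. If $C$ is a non-adjacent pair, mutation creates the
triangle $j\to k\to i\to j$, as required. Otherwise choose $i,j\in C$ with
$i\to k\to j$ so that the directed path $P$ from $i$ to $j$ along $C$ is as
short as possible. Then no interior vertex of $P$ is adjacent to $k$. The
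cycle formed by $P$ and $i\to k\to j$ is not oriented, so it has a chord, and
this chord joins two vertices of $P$. As $C$ is chordless, the chord is an
arrow $j\to i$ which completes $P$ to the whole of $C$. Hence $i$ and $j$ are
the only neighbours of $k$ in $C$, and mutation replaces $j\to i$ by
$j\to k\to i$. This proves (ii).
\end{proof}

\subsection{Mutation of relations}

Keep the same $Q$, $k$ and $Q'$, and write $t_v$ for the generators of
$B_{Q'}$. Following~\cite[Definition 2.8]{GM}, put
\[
\ws_v=\begin{cases}
t_k*t_v&\text{if $v\to k$ in $Q$;}\\
t_v&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{p:hom}
There is a homomorphism $\varphi_k:B_Q\to B_{Q'}$ with
$\varphi_k(s_v)=\ws_v$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:commutator}, we must show that the $\ws_v$ satisfy the
relation of each arrow and each circuit of $Q$. Let $X$ be the set of vertices
of this arrow or circuit.

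Suppose that $X$ is not split. If no vertex of $X$ has an arrow to $k$, then
$\ws_v=t_v$ for all $v\in X$. Otherwise no vertex of $X$ has an arrow from
$k$, and then $\ws_v=t_k*t_v$ for all $v\in X$, because $t_k$ commutes with
$t_v$ when $v$ is not a neighbour of $k$. The arrow (possibly reversed) or the
circuit survives in $Q'$. So its relation holds for the $t_v$, and hence for
the $\ws_v$.

Suppose that $X$ is a split circuit, written as in Lemma~\ref{l:circuits}.
Then $\ws_i=t_k*t_i$, and $\ws_v=t_v$ for all other $v\in X$. In case (i) we
have $\ws_i*\ws_k=(t_k*t_i)*t_k=t_i$ by~\eqref{e:braid}, so
\[
R(j,\dots,i,k)\text{ for the }\ws_v
\quad\text{is}\quad R(j,\dots,i)\text{ for the }t_v.
\]
In case (ii), simply by substituting $\ws_i=t_k*t_i$,
\[
R(\dots,j,i)\text{ for the }\ws_v
\quad\text{is}\quad R(\dots,j,k,i)\text{ for the }t_v.
\]
Both relations on the right belong to circuits of $Q'$, so they hold.

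Finally, a split arrow has the form $j\to i$ with $i\to k\to j$. It is
cancelled in $Q'$, so $t_i$ and $t_j$ commute. By~\eqref{e:braid},
$(\ws_i,\ws_j)=(t_i^{-1}*t_k,\ t_i^{-1}*t_j)$. This is a conjugate of the pair
$(t_k,t_j)$, which satisfies the braid relation.
\end{proof}

\begin{thm}\label{t:iso}
If $Q$ and $Q'=\mu_k(Q)$ are cyclically oriented, then
$\varphi_k:B_Q\to B_{Q'}$ is an isomorphism.
\end{thm}

\begin{proof}
We argue as in~\cite[Theorem 2.10]{GM}. Proposition~\ref{p:hom} applied to
$Q'$ gives $\varphi_k':B_{Q'}\to B_Q$. A neighbour of $k$ has an arrow to $k$
in exactly one of $Q$ and $Q'$, so $\varphi_k'\varphi_k$ conjugates its
generator by $s_k$. The other generators are fixed and commute with $s_k$.
Thus $\varphi_k'\varphi_k$ is conjugation by $s_k$, and likewise
$\varphi_k\varphi_k'$ is conjugation by $t_k$. Hence $\varphi_k$ is bijective.
\end{proof}

\begin{thm}\label{t:main}
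If $Q$ is mutation equivalent to an orientation of an $ADE$ Dynkin diagram
$\Delta$, then $B_Q$ is isomorphic to the Artin braid group of $\Delta$.
\end{thm}

\begin{proof}
An orientation of $\Delta$ has no cycles, so its group is the Artin braid
group of $\Delta$ by definition. Join this orientation to $Q$ by a sequence of
mutations. Every quiver on the way is cyclically oriented by
Proposition~\ref{p:fz}, so Theorem~\ref{t:iso} applies at each step.
\end{proof}

\begin{rmk}
Lemma~\ref{l:circuits}, applied to $Q$ and to $Q'$, gives mutually inverse
bijections between their circuits. So, along a given sequence of mutations,
each relation (a) or (c) in Theorem~A descends from exactly one commutation
relation of $\Delta$. In particular, if $\Delta$ has $n$ vertices, then every
quiver in its mutation class has $\binom{n-1}{2}$ circuits.
\end{rmk}

\begin{rmk}
If we impose $s_i^2=1$, then $R(i_1,\dots,i_m)$ becomes the relation
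$(s_{i_1}s_{i_2}\cdots s_{i_m}\cdots s_{i_2})^2=1$ of~\cite{BM}. If instead we
invert every generator, it becomes the cycle relation of~\cite{HHLP}. So
Lemma~\ref{l:commutator} also identifies the presentations of~\cite{GM}
and~\cite{HHLP} directly in the simply laced case. Duan~\cite[\S2.2]{Duan}
deduces this identification from the two mutation theorems.
\end{rmk}

\end{document}
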